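\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SYT}{\mathrm{SYT}}

\begin{document}

\title{Queer dual equivalence by highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Assaf's theorem that the generating function of a queer dual equivalence class is a Schur $P$-function. The proof works with ordinary standard Young tableaux, on which the queer involution either swaps the two largest entries or moves the largest one. It follows that each class has a single highest component, whose shape determines the class. The same argument shows that the one global axiom for queer dual equivalence can be replaced by a local condition in degrees five and six.
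\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%

Schur $P$-functions play the role for projective representations of the symmetric group that Schur functions play for linear ones \cite{Ste89}, so it is useful to have general methods for recognizing their nonnegative combinations. For Schur functions, one such method is Assaf's dual equivalence \cite{Ass15}, an axiomatic form of the involutions of Haiman \cite{Hai92}. Assaf \cite{Ass18} and Billey, Hamaker, Roberts, and Young \cite{BHRY14} gave a shifted version based on peak sets. Later, Assaf \cite{Ass21} defined a \emph{queer dual equivalence} to be an ordinary dual equivalence with one extra involution. The main theorem of that paper, \cite{Ass21}(Theorem~6.4), says that every class of a queer dual equivalence has a Schur $P$-function as its generating function.

The proof in \cite{Ass21}, which is the only one we know of, compares an abstract class with a graph on signed shifted tableaux. It needs the involutions of \cite{Ass18}, whose axioms are checked on several hundred skew shapes, and a case analysis of paths in the resulting graph. It then adapts the extension lemma and the covering theorem from inside the proof in \cite{Ass15}, and ends by showing that the covering is injective.

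In this paper we give a highest weight proof that has none of these steps and manipulates no shifted tableaux. We use the structure theorem of \cite{Ass15} only as a statement, to label the objects by standard Young tableaux. The key is to do this \emph{with the indices reversed}. The queer involution then acts on the two largest entries, and it either swaps them or moves the largest to another cell (Lemma~\ref{lem:swap}). From this we deduce that a class has one top component (Proposition~\ref{prop:top}) and is determined by the shape of that component (Proposition~\ref{prop:iso}). The insertion of Sagan \cite{Sag87} and Worley \cite{Wor84} serves only to supply one example of each shape. The argument also yields the local criterion sought in \cite{Ass21}(\S8), and it avoids two gaps in the original proof, described in Remarks~\ref{rmk:four} and \ref{rmk:five}.

Several of the ideas come from crystals. Gillespie, Hawkes, Poh, and Schilling \cite{GHPS20} study a queer crystal through the graph on its type A components, as we do here, and the strictness of highest weights is due in that setting to Grantcharov, Jung, Kang, Kashiwara, and Kim \cite{GJKKK14}. Building an isomorphism downward from the highest weight is the method of Stembridge \cite{Ste03}, and our uniqueness argument is an instance of Newman's lemma \cite{New42}. Roberts \cite{Rob14} combined restrictions from both ends of the alphabet to make the axioms for ordinary dual equivalence local.

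%
\section{Symmetric functions}
%

We identify a partition $\lambda$ with its Young diagram, whose $i$th row has $\lambda_i$ cells, and we order partitions of $n$ lexicographically. A \newword{corner} is a removable cell. The words \emph{between} and \emph{side} refer to the order of cells by diagonal. In this order the addable cells and the corners of a partition alternate. A standard Young tableau has a \newword{descent} at $i$ if $i+1$ lies in a later row than $i$.

Given a finite set $\mathcal{A}$ and a map $\Des$ from $\mathcal{A}$ to subsets of $[n-1]$, the \newword{generating function} of $\mathcal{A}$ is $\sum_{T \in \mathcal{A}} F_{\Des(T)}$, where $F_D$ is Gessel's fundamental quasisymmetric function of degree $n$ \cite{Ges84}. For example, the generating function of $\SYT(\lambda)$ is the Schur function $s_{\lambda}$.

We need a few standard facts about the Schur $P$-function $P_{\delta}$ of a strict partition $\delta$; see \cite{Mac95}(III.8). It equals $s_{\delta}$ plus Schur functions of smaller shapes, and conjugate shapes have equal coefficients. In degrees $2$, $3$, $4$,
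\begin{gather*}
  P_{(2)} = s_{(2)} + s_{(1,1)}, \qquad P_{(2,1)} = s_{(2,1)}, \qquad P_{(3)} = s_{(3)} + s_{(2,1)} + s_{(1,1,1)}, \\
  P_{(3,1)} = s_{(3,1)} + s_{(2,2)} + s_{(2,1,1)}, \qquad P_{(4)} = s_{(4)} + s_{(3,1)} + s_{(2,1,1)} + s_{(1,1,1,1)}.
\end{gather*}
In two variables, $P_{\delta}$ vanishes if $\delta$ has three or more parts, and for $a > b \geq 0$ we have
\begin{equation}
  P_{(a,b)} \ = \ (x_1+x_2)\, s_{(a-1,b)} \ = \ s_{(a,b)} + s_{(a-1,b+1)},
  \label{e:two}
\end{equation}
with the last term absent if $a=b+1$. Hence a shape with at most two rows, or with at most two columns, occurs at most once in any $P_{\delta}$.

For a permutation $w \in \mathfrak{S}_n$, put $\Des(w) = \{ i \mid w_i > w_{i+1} \}$. A \newword{shifted Knuth class} is a class for the equivalence generated by the Knuth relations and the exchange of the first two letters.

\begin{theorem}[\cite{Sag87,Wor84}]
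  The generating function of a shifted Knuth class in $\mathfrak{S}_n$ is $P_{\delta}$ for some strict partition $\delta$ of $n$, and every such $\delta$ occurs.
  \label{thm:SW}
\end{theorem}

This is the generating function form of shifted insertion. The classes are the fibers of the insertion tableau \cite{Sag87}(Theorem~7.2), and on each fiber the recording tableau is a descent-preserving bijection onto the signed standard tableaux of shape $\delta$. See also \cite{JL15}.

%
\section{Dual equivalence}
%
\label{sec:deg}

The involution $d_i$ of Haiman \cite{Hai92} fixes a standard Young tableau if $i$ is read between $i-1$ and $i+1$, and otherwise exchanges the outer two of these three letters.

\begin{definition}[\cite{Ass15}]
  A \newword{dual equivalence} of degree $n$ for $(\mathcal{A},\Des)$ consists of involutions $\psi_2,\ldots,\psi_{n-1}$ of $\mathcal{A}$ with two properties. First, $\psi_i$ and $\psi_j$ commute if $|i-j| \geq 3$. Second, if $0 \leq i-h \leq 3$, then each orbit of $\psi_h,\ldots,\psi_i$ has a Schur function of degree $i-h+3$ as its generating function, once descent sets are intersected with $\{h-1,\ldots,i\}$ and lowered by $h-2$.
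\end{definition}

A \newword{component} is an orbit of $\psi_2,\ldots,\psi_{n-1}$. An \newword{isomorphism} is a bijection that preserves descent sets and commutes with the involutions.

\begin{theorem}[\cite{Ass15}(Theorems~3.7, 4.2 and Proposition~3.9)]
  Each component of a dual equivalence is isomorphic to $\SYT(\lambda)$ with the involutions $d_i$. Both the \newword{shape} $\lambda$ and the isomorphism are unique.
  \label{thm:deg}
\end{theorem}

Say that an involution $\psi$ \newword{toggles} $j$ at $T$ if $j$ lies in exactly one of $\Des(T)$ and $\Des(\psi T)$. The following facts are clear for tableaux, and so hold in general. The involution $\psi_i$ fixes $T$ if $\Des(T)$ contains both or neither of $i-1,i$, and otherwise toggles both. It toggles nothing larger than $i+1$, and it toggles $i+1$ only where it agrees with $\psi_{i+1}$.

The map $F_D \mapsto F_{n-D}$ fixes symmetric functions, so reversing all indices turns a dual equivalence into another one with the same shapes. We apply Theorem~\ref{thm:deg} to the reversed family and call the image of $T$ the \newword{tableau of $T$}. Thus, from now on,
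\[ \mbox{$\psi_i$ acts on tableaux as $d_{n+1-i}$, \quad and \quad $i \in \Des(T)$ iff the tableau of $T$ has a descent at $n-i$.} \]
In particular, $1 \in \Des(T)$ means that $n$ lies in a later row than $n-1$.

A component $K$ of shape $\lambda$ decomposes in two ways. The \newword{block} $(K;x,y)$ consists of the elements with $n-1$ in the cell $x$ and $n$ in the cell $y$. It is a copy of $\SYT(\lambda-x-y)$, so the blocks are the orbits of $\psi_4,\ldots,\psi_{n-1}$.

A \newword{piece} is an orbit of $\psi_2,\ldots,\psi_{n-2}$. To describe the pieces, delete the entry $1$, perform the jeu de taquin \newword{slide} into the empty cell, and lower all entries by one. This is a bijection from $\SYT(\lambda)$ to the union of the sets $\SYT(\lambda-z)$ over the corners $z$ of $\lambda$, and it carries $d_{i+1}$ to $d_i$ \cite{Hai92}. So there is one piece $K_z$ for each corner $z$. It has shape $\lambda - z$ and consists of the elements whose slide ends at $z$.

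%
\section{The queer involution}
%

Consider a dual equivalence of degree $N \geq 2$ together with another involution $\psi_0$ of $\mathcal{A}$. For $2 \leq n \leq N$, a \newword{class of degree $n$} is an orbit of $\psi_0,\psi_2,\ldots,\psi_{n-1}$, with descent sets intersected with $[n-1]$. We name two conditions, both taken to be vacuous for $n > N$.
\begin{itemize}
\item[$(\mathrm{P}_n)$] The generating function of each class of degree $n$ is a Schur $P$-function.
\item[$(\mathrm{D}_n)$] Any two elements of a class of degree $n$ are joined by a word in $\psi_0,\psi_2,\ldots,\psi_{n-1}$ in which $\psi_{n-1}$ occurs at most twice.
\end{itemize}

\begin{definition}[\cite{Ass21}(Definition~5.1)]
  The family is a \newword{queer dual equivalence} if
  \begin{itemize}
  \item[(i)] $(\mathrm{P}_2)$, $(\mathrm{P}_3)$, and $(\mathrm{P}_4)$ hold;
  \item[(ii)] $\psi_0$ commutes with $\psi_i$ for $i \geq 4$;
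  \item[(iii)] $(\mathrm{D}_n)$ holds for all $n$.
  \end{itemize}
  \label{def:queer}
\end{definition}

The indices in the printed form of (iii) are off by one. We state the condition as it is verified and used in \cite{Ass21}(Corollary~4.4 and Theorem~6.4).

We need less than this. Call the family \newword{admissible} if $N \geq 5$, conditions (i) and (ii) hold, and for each of $n=5$ and $n=6$ at least one of $(\mathrm{P}_n)$, $(\mathrm{D}_n)$ holds. For example, on $\mathfrak{S}_N$ let $\psi_0$ exchange the first two letters, and let $\psi_i$ apply the Knuth relation in positions $i-1,i,i+1$ when there is one. The $\psi_i$ form a dual equivalence by the Robinson--Schensted correspondence, condition (ii) is clear, and the classes of degree $n$ are copies of the shifted Knuth classes in $\mathfrak{S}_n$. So this family is admissible by Theorem~\ref{thm:SW}.

\emph{Until Theorem~\ref{thm:main}, all classes come from admissible families.} The components, tableaux, blocks, and pieces of a class of degree $n$ are taken in degree $n$.

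\begin{lemma}
  \begin{itemize}
  \item[(a)] The involution $\psi_0$ always toggles $1$ and never toggles $j \geq 3$. If it toggles $2$ at $T$, then $\psi_0 T = \psi_2 T$.
  \item[(b)] Suppose $\psi_3$ fixes neither $T$ nor $\psi_0 T$ and does not toggle $1$ at $T$. If $\psi_3$ toggles $1$ at $\psi_0 T$, then $\psi_0\psi_3 T = \psi_2\psi_3 T$. If not, then $\psi_0\psi_3 T = \psi_3\psi_0 T$.
  \end{itemize}
  \label{lem:local}
\end{lemma}

\begin{figure}[ht]
  \begin{center}
    \begin{tikzpicture}[xscale=1.7,yscale=1.2]
      \node (a1) at (0,2) {$1$};
      \node (a2) at (1,2) {$2$};
      \node (a3) at (2,2) {$3$};
      \node (a4) at (3,2) {$13$};
      \node (a5) at (4,2) {$2$};
      \node (a6) at (5,2) {$12$};
      \node (a7) at (6,2) {$13$};
      \node (a8) at (7,2) {$23$};
      \draw[double] (a1) -- node[above]{$\scriptstyle\psi_0,\psi_2$} (a2);
      \draw (a2) -- node[above]{$\scriptstyle\psi_3$} (a3);
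      \draw (a3) -- node[above]{$\scriptstyle\psi_0$} (a4);
      \draw[double] (a4) -- node[above]{$\scriptstyle\psi_2,\psi_3$} (a5);
      \draw (a5) -- node[above]{$\scriptstyle\psi_0$} (a6);
      \draw (a6) -- node[above]{$\scriptstyle\psi_3$} (a7);
      \draw[double] (a7) -- node[above]{$\scriptstyle\psi_0,\psi_2$} (a8);
      \node (b1) at (1,1) {$\varnothing$};
      \node (b2) at (2,1) {$1$};
      \node (b3) at (3,1) {$2$};
      \node (b4) at (4,1) {$3$};
      \node (b5) at (3,0) {$12$};
      \node (b6) at (4,0) {$13$};
      \node (b7) at (5,0) {$23$};
      \node (b8) at (6,0) {$123$};
      \draw (b1) -- node[above]{$\scriptstyle\psi_0$} (b2);
      \draw (b2) -- node[above]{$\scriptstyle\psi_2$} (b3);
      \draw (b3) -- node[above]{$\scriptstyle\psi_3$} (b4);
      \draw (b3) -- node[left]{$\scriptstyle\psi_0$} (b5);
      \draw (b4) -- node[right]{$\scriptstyle\psi_0$} (b6);
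      \draw (b5) -- node[below]{$\scriptstyle\psi_3$} (b6);
      \draw (b6) -- node[below]{$\scriptstyle\psi_2$} (b7);
      \draw (b7) -- node[below]{$\scriptstyle\psi_0$} (b8);
    \end{tikzpicture}
    \caption{\label{fig:four}The classes with generating functions $P_{(3,1)}$ (above) and $P_{(4)}$ (below), as in \cite{Ass21}(\S4). Each element is labeled by its descent set.}
  \end{center}
\end{figure}

\begin{proof}
  By (ii), $\psi_0$ permutes the fixed points of each $\psi_i$ with $i \geq 4$. As in \cite{Ass21}(Lemma~5.8), it follows that at any given element $\psi_0$ toggles either all or none of $3,\ldots,N-1$. It therefore suffices to show that every class of degree $4$ appears in Fig.~\ref{fig:four}, where the claims can be read off.

  By $(\mathrm{P}_2)$, $\psi_0$ toggles $1$. By $(\mathrm{P}_3)$ and connectedness, a class of degree $3$ is then either a pair on which $\psi_0=\psi_2$, or a path $\varnothing, 1, 2, 12$ with edges $\psi_0,\psi_2,\psi_0$. In degree $4$, the Schur expansion determines $\psi_2$ and $\psi_3$. For $P_{(3,1)}$ there are two fixed points of $\psi_2$, hence one path. It passes through the component of shape $(2,2)$, which would otherwise be a class by itself. This gives the upper graph.

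  For $P_{(4)}$ there are two paths, so $\psi_0$ matches $\{\varnothing,3\}$ with $\{1,13\}$ and matches $\{2,23\}$ with $\{12,123\}$. If both matchings differ from the figure, the class is disconnected. Suppose just one does. Complementing all descent sets if necessary, we may assume that $\psi_0$ joins the vertex $3$ to $1$ and the vertex $2$ to $12$. Around the triangle with vertices $1,2,3$, the descent $4$ is toggled by $\psi_0$ and not by $\psi_2$, so it is toggled by $\psi_3$. Thus $\psi_4$ also joins the vertices $2$ and $3$, and by (ii) it joins $12$ and $1$. This is impossible, since $\psi_4$ toggles the descent $3$ wherever it acts nontrivially.
\end{proof}

\begin{remark}
  The last step uses $N \geq 5$. For $N=4$, the graph with the triangle satisfies Definition~\ref{def:queer}, contrary to \cite{Ass21}(Lemmas~5.7 and 5.8).
  \label{rmk:four}
\end{remark}

The next two lemmas translate the two parts of Lemma~\ref{lem:local} into the language of tableaux.

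\begin{lemma}
  The involution $\psi_0$ leaves the entries $1,\ldots,n-2$ in place. It carries a block $(K;x,y)$ either to $(K;y,x)$, or to a block $(K';x,y')$ with $x$ between $y$ and $y'$.
  \label{lem:swap}
\end{lemma}

\begin{proof}
  By (ii) and Lemma~\ref{lem:local}(a), $\psi_0$ maps the block isomorphically onto a block $(K';x',y')$. By the uniqueness in Theorem~\ref{thm:deg}, it preserves the subtableau on $1,\ldots,n-2$, say of shape $\nu$. If $x'=x$, then $x$ is between $y$ and $y'$ because $\psi_0$ toggles $1$. Otherwise $x$ and $x'$ are distinct addable cells of $\nu$, and we can choose $T$ in the block with $n-2$ in a corner of $\nu$ between them. Then $\psi_0$ toggles $2$ at $T$, so $\psi_0 T = \psi_2 T$. Hence $K'=K$ and $(x',y')=(y,x)$.
\end{proof}

We call the first case a \newword{swap} and the second a \newword{move} of $n$ from $y$ to $y'$. For example, in Fig.~\ref{fig:four} the two edges labeled $\psi_0,\psi_2$ are swaps, and the other $\psi_0$-edges are moves.

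\begin{lemma}
  Suppose $\psi_0$ moves $(K;x,y)$ to $(K';x,y')$, where $K$ has shape $\lambda$. Let $u$ be a corner of $\lambda-y$ on the same side of $y$ as $y'$. If $u$ is between $y$ and $y'$, then $\psi_0$ moves $(K;u,y)$ to $(K';u,y')$. Otherwise $\psi_0$ swaps $(K;u,y)$.
  \label{lem:interval}
\end{lemma}

\begin{proof}
  We may assume $u \neq x$. Choose $T \in (K;x,y)$ with $n-2$ in $u$ and $n-3$ between $u$ and $x$. In both $T$ and $\psi_0 T$, the involution $\psi_3$ exchanges $n-2$ and $n-1$. It does not toggle $1$ at $T$, and it toggles $1$ at $\psi_0 T$ exactly when $u$ lies beyond $y'$. By Lemma~\ref{lem:local}(b), $\psi_0$ sends $\psi_3 T \in (K;u,y)$ into $K$ in that case, and into $(K';u,y')$ in the other.
\end{proof}

Lemma~\ref{lem:interval} has two consequences.
\begin{itemize}
\item[(M1)] All moves out of $K$ that take $n$ from a given cell in a given direction arrive in the same component, with $n$ in the same cell.
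\item[(M2)] The tableau of $\psi_0 T$ is determined by the tableau of $T$ and the list of swapped blocks in the component of $T$. Indeed, $y'$ is the addable cell of $\lambda-y$ just past the last corner $u$ on that side for which $(K;u,y)$ is not swapped.
\end{itemize}

%
\section{Schur $P$-positivity}
%

An \newword{up step} is a step $T \mapsto \psi_i T$ with $i \geq 2$, or a step $T \mapsto \psi_0 T$ with $1 \in \Des(T)$. We say that $T$ \newword{climbs} to whatever it can reach by up steps. A \newword{raise} is an up step that is a move. A raise takes $n$ to an earlier row and so increases the shape, while all other up steps stay in their component. Hence every element climbs to a \newword{top}, meaning a component with no raise out of it.

A block whose cells $x,y$ form a vertical domino cannot be swapped, so it is raised. Therefore \emph{the shape of a top is strict}. If the cells of a block in a top are not adjacent, then $\psi_0$ is an up step on that block or on the one with $x,y$ exchanged, so both are swapped. Therefore \emph{moves out of a top occur only at horizontal dominoes}.

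For $n \geq 3$, a class of degree $n$ is a union of classes of degree $n-1$, which we call its \newword{subclasses}. The components of a subclass are pieces, and its up steps are up steps of the class. The next lemma lets us compare two raises inside one subclass. Call the shapes $(2,2,1)$ and $(2,2,1,1)$ \newword{exceptional}.

\begin{lemma}
  Let $K$ be a component of shape $\lambda$ and degree $n \geq 3$, and suppose a raise out of $K$ takes $n$ from the corner $y$ in row $j$. Then such a raise starts in every piece $K_z$ with $z \neq y$. One starts in $K_y$ as well if $\lambda_j \geq \lambda_{j+1}+2$ or if at least three rows have length $\lambda_j$.

  In particular, if $\lambda$ is not exceptional and raises take $n$ from $y_1$ and from $y_2$, then some piece contains the start of a raise of each kind.
  \label{lem:piece}
\end{lemma}

\begin{proof}
  We have $j \geq 2$. The last cell $x$ of row $j-1$ is the corner of $\lambda-y$ nearest to $y$ on that side, so all of $(K;x,y)$ is raised, by Lemma~\ref{lem:interval}. For an element of this block, the slide first follows the slide of the subtableau on $\nu = \lambda-x-y$ to a corner $e$ of $\nu$, and every corner $e$ occurs. We choose $e$ so that the whole slide ends at $z$. If $z \neq x,y$, take $e=z$. If $z=x$, or if $z=y$ and $\lambda_j \geq \lambda_{j+1}+2$, take the cell just left of $z$. If $z=y$ and $\lambda_{j-2}=\lambda_j$, take the last cell of row $j-2$.

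  If the last claim fails, then $y_1 \neq y_2$, these are the only corners, and neither satisfies the extra condition. So $\lambda = (2^a,1^b)$ with $a,b \in \{1,2\}$, and $a=2$ because no raise takes $n$ from row $1$.
\end{proof}

\begin{proposition}
  Every class has exactly one top.
  \label{prop:top}
\end{proposition}

\begin{proof}
  We use induction on the degree $n$, the case $n=2$ being clear. Call a component \emph{settled} if it climbs to only one top. By induction, all elements of a subclass climb to one piece. Therefore
  \begin{equation}
    \mbox{two settled components that meet a common subclass climb to the same top.}
    \label{e:settled}
  \end{equation}
  Suppose $K$ is not of exceptional shape and all raises out of $K$ lead to settled components. By Lemma~\ref{lem:piece} and (M1), any two of these components meet a common subclass, so $K$ is settled. If $n \neq 5,6$, descending induction on the shape shows that all components are settled. The top reached from an element is then unchanged by every involution, and we are done.

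  Let $n$ be $5$ or $6$. The same induction shows that every component whose shape has $\lambda_1 \geq 3$ is settled. A top of shape $(3,2,1)$ admits no moves and so is the whole class. We may therefore assume that all tops have at most two rows.

  \textbf{Case A:} $(\mathrm{P}_n)$ holds. A component $H$ of largest shape is a top, so the generating function is $P_{(a,b)}$, where $(a,b)$ is the shape of $H$. By Eq.~\eqref{e:two}, the only other possible top is the single component of shape $(a-1,b+1)$, present when $a \geq b+2$. In that case $\psi_0$ moves $n$ from the horizontal domino in row $1$ of $H$. Any block of $H$ with $n$ in row $1$ and $n-1$ in row $2$ is swapped, so $n$ lands in row $2$ by Lemma~\ref{lem:interval}. The reverse of this move is a raise, so the second component is not a top.

  \textbf{Case B:} $(\mathrm{D}_n)$ holds. Given a top $H$ of shape $\delta$, let $z$ be its corner in row $1$, and let $C_H$ be the subclass containing $H_z$. We claim that every component meeting $C_H$ is settled. Granting this, let $H$ and $H'$ be tops. By $(\mathrm{D}_n)$ there are a subclass $V$, a component $K$ meeting $C_H$ and $V$, and a component $K'$ meeting $V$ and $C_{H'}$. Applying \eqref{e:settled} along $H,K,K',H'$ gives $H=H'$.

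  To prove the claim, suppose first that $\delta=(3,2)$. Then $H_z$ has shape $(2,2)$, so $C_H$ is the upper graph of Fig.~\ref{fig:four}, and $\psi_0$ joins $H_z$ to both other pieces of $C_H$. Every move out of $H$ leads to the shape $(3,1,1)$. So all components meeting $C_H$ have $\lambda_1=3$.

  Otherwise $\delta_1 \geq \delta_2+2$. For a tableau, let $g_k$ be the number of entries at most $k$ in row $1$ minus the number in row $2$. Call an element \emph{positive} if $g_1,\ldots,g_n>0$. This says exactly that its slide stays in row $1$, so positivity is constant on pieces. A swap changes only $g_{n-1}$, and a move changes only $g_n$. Throughout $H$ we have $g_{n-1} \geq g_n - 1 > 0$. So $H_z$ is closed under swaps and is the top of $C_H$. If $1 \in \Des(T)$, then $n$ is in a later row than $n-1$, so $T$ satisfies
  \[ g_{n-1} \geq g_n \qquad\mbox{and}\qquad g_n \in \{g_{n-2},g_{n-1}\}. \]
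  Thus such a $T$ is positive whenever $\psi_0 T$ is. Since all of $C_H$ climbs to $H_z$ within $C_H$, all of $C_H$ is positive. A component meeting $C_H$ therefore has $\lambda_1>\lambda_2$, so either $\lambda_1 \geq 3$ or $\lambda=(2,1^{n-2})$. In the latter case its raises lead to a single component by (M1). That component meets $C_H$ by Lemma~\ref{lem:piece}, so it has $\lambda_1 \geq 3$ and is settled. The claim follows.
\end{proof}

\begin{proposition}
  A class $X$ is isomorphic to any shifted Knuth class $Y$ whose top has the same shape as the top of $X$.
  \label{prop:iso}
\end{proposition}

\begin{proof}
  Again we use induction on the degree $n$, the case $n=2$ being clear. We build a bijection $\theta$ that preserves tableaux and commutes with up steps, one shape at a time in decreasing order. Since every $\psi_0$-edge is an up step in one direction, the result will be an isomorphism. In each class the top is the only component of the largest shape, and we begin by matching the two tops.

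  Suppose $\theta : X' \rightarrow Y'$ has been built, where $X'$ and $Y'$ consist of the components of shape larger than $\lambda$. Every swap is an up step in one direction, so $\theta$ matches swapped blocks with swapped blocks. By (M2), $\psi_0 U$ and $\psi_0 \theta U$ have the same tableau for all $U \in X'$. Hence
  \[ \eta \ = \ \psi_0 \, \theta \, \psi_0 \]
  is a tableau-preserving bijection from the elements of shape $\lambda$ in $X$ at which a raise starts to the like elements of $Y$. Every component of shape $\lambda$ contains such an element, by Proposition~\ref{prop:top}.

  We claim that $T_1,T_2$ lie in one component if and only if $\eta T_1,\eta T_2$ do. Granting this, $\eta$ pairs the components of shape $\lambda$, and we extend $\theta$ by matching equal tableaux in paired components. The extension agrees with $\eta$, so it commutes with raises. The remaining up steps by $\psi_0$ are swaps on both sides, so it commutes with them too.

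  Suppose $\lambda$ is exceptional. By Eq.~\eqref{e:two}, $Y$ has at most one component of shape $\lambda$. Each component of this shape has exactly one element with $n-1$ and $n$ filling the second column, and a raise starts there. Since $\eta$ matches these elements, $X$ also has at most one such component, and the claim is trivial.

  Suppose $\lambda$ is not exceptional, and let $T_1,T_2$ lie in a component $K$. By (M1), applied in $X$ and then in $Y$, the component of $\eta T_i$ depends only on $K$ and the cell of $n$. By Lemma~\ref{lem:piece} we may therefore assume that $T_1,T_2$ lie in one piece. Let $C$ be the subclass containing this piece, and let $M$ be the top of $C$. Since $\psi_0 T_1 \in X'$ climbs to $M$, we have $M \subseteq X'$. As $\theta$ commutes with up steps, the piece $\theta(M)$ is the top of its subclass $D$, which is a copy of a shifted Knuth class. By induction there is an isomorphism $\phi : C \rightarrow D$. It takes top to top, so it agrees with $\theta$ on $M$ by the uniqueness in Theorem~\ref{thm:deg}. Now let $w$ be a word of up steps in $C$ taking $\psi_0 T_i$ into $M$. Then
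  \[ w \, \phi \, \psi_0 T_i \ = \ \phi \, w \, \psi_0 T_i \ = \ \theta \, w \, \psi_0 T_i \ = \ w \, \theta \, \psi_0 T_i . \]
  Canceling $w$ and applying $\psi_0$ gives $\phi T_i = \eta T_i$. Hence $\eta T_1$ and $\eta T_2$ lie in one piece. The converse follows in the same way with $\theta^{-1}$ in place of $\theta$.
\end{proof}

\begin{theorem}[\cite{Ass21}(Theorem~6.4)]
  For any queer dual equivalence of degree $N$ and any class $X$ of degree $N$, there is a strict partition $\delta$ of $N$ such that
  \begin{equation}
    \sum_{T \in X} F_{\Des(T)} \ = \ P_{\delta} .
  \end{equation}
  Consequently the generating function of $\mathcal{A}$ is Schur $P$-positive. The same holds for any admissible family.
  \label{thm:main}
\end{theorem}

\begin{proof}
  For $N \leq 4$ this is condition (i). For $N \geq 5$ the family is admissible, and the top of $X$ has a strict shape $\delta$. By Theorem~\ref{thm:SW}, some shifted Knuth class $Y$ has generating function $P_{\delta}$. The largest shape in $Y$ is $\delta$, so this is the shape of its top. By Proposition~\ref{prop:iso}, $X$ is isomorphic to $Y$.
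\end{proof}

%
\section{Local conditions}
%

Assaf \cite{Ass21}(\S8) asks for a local substitute for condition (iii), expecting that one would require additional involutions. Since Theorem~\ref{thm:main} covers all admissible families, none are needed.

\begin{corollary}
  Suppose $\psi_2,\ldots,\psi_{N-1}$ is a dual equivalence and $\psi_0$ is an involution commuting with $\psi_i$ for $i \geq 4$. If every class of degree at most $6$ has a Schur $P$-function as its generating function, then so does every class.
  \label{cor:local}
\end{corollary}

This is the queer counterpart of the theorem of Roberts \cite{Rob14}, in which degree $6$ suffices for ordinary dual equivalence.

\begin{remark}
  Conditions (i) and (ii) alone are not enough. The graphs of \cite{Ass21} for $(4,1)$ and $(3,2)$ each have one component of shape $(3,1,1)$. Its two pieces are joined by a pair of $\psi_4$-edges, which $\psi_0$ interchanges. Reconnecting these edges crosswise between the two graphs gives a single class that satisfies (i) and (ii) and has generating function $P_{(4,1)}+P_{(3,2)}$. This class covers neither graph. So the covering theorem \cite{Ass21}(Theorem~6.3) depends on (iii), although its proof does not invoke that condition.
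  \label{rmk:five}
\end{remark}

For queer crystals, the local axioms of Assaf and Oguz \cite{AO20} are not sufficient, and the characterization in \cite{GHPS20} adds global ones. We do not know whether Corollary~\ref{cor:local} leads to a local characterization in that setting.

\end{document}
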